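\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\tT}{\widetilde T}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Sing}{Sing}
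\DeclareMathOperator{\rank}{rank}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{Degree formulas for $A$-discriminants and Euler obstructions in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsui and Takeuchi expressed the dimension and the degree of a complex $A$-discriminant variety by volumes and Euler obstructions. We treat fields of any characteristic $p$, where their formula can fail. For every $A$ we compute the dimension, the multiplicity of the general contact locus, and the degree up to one factor, the degree of the reduced contact locus. For projectively normal toric varieties of dimension $n$, the formula of Matsui and Takeuchi holds exactly when $p>n+1$, and this bound is optimal. For smooth polytopes we find the exact degree in every characteristic. We also give a non-recursive formula for the Euler obstructions.
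\end{abstract}

\section{Introduction}

The $A$-discriminants of Gelfand--Kapranov--Zelevinsky \cite{GKZ} detect singular hypersurfaces with prescribed monomials. They make sense over every field, but their degrees have been studied mostly over $\CC$. The aim of this paper is to remove this restriction from the degree formula of Matsui--Takeuchi \cite{MT}.

Let $k$ be an algebraically closed field of characteristic $p\ge0$. Let $A\subset M=\ZZ^n$ be a set of $N\ge n+2$ points which affinely generates $M$, and let $P$ be its convex hull. We denote by $X_A\subset\PP_k^{N-1}$ the associated toric variety and by $X_A^*$ its dual variety. For $k=\CC$, the theorem of \cite{MT} says that the first non-zero term of the sequence
\begin{equation}\label{eq:MT}
\sum_{\Delta\prec P}(-1)^{\codim\Delta}\left\{\binom{\dim\Delta-1}{i}+(-1)^{i-1}(i+1)\right\}\Vol_\ZZ(\Delta)\Eu(\Delta)\qquad(i\ge1)
\end{equation}
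has index $\codim X_A^*$ and value $\deg X_A^*$. Here $\Vol_\ZZ(\Delta)$ is the normalized volume of the face $\Delta$ in the affine lattice generated by $A\cap\Delta$, and $\Eu(\Delta)$ is the Euler obstruction of $X_A$ along the corresponding orbit.

Two things go wrong for $p>0$. First, \eqref{eq:MT} may fail to give the degree even for a reflexive curve (Example \ref{ex:wild}). Second, the locus along which a general tangent hyperplane touches $X_A$ need not be reduced or linear. We write $q$ for the common multiplicity of its components and $s$ for the degree of the reduced locus. For $p=0$ we have $q=s=1$.

Set $\hat a=(1,a)$ for $a\in A$, and call a subset of $A$ \emph{independent} if its vectors $\hat a$ are linearly independent in $k^{n+1}$. Let $P_j$ be the convex hull of the sums of the independent $j$-element subsets. Thus $P_0=\{0\}$ and $P_1=P$. We put $Q_j=P_{j+1}-P_j$, a formal Minkowski difference, and
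\begin{equation}\label{eq:delta}
\delta_i=\sum_{\substack{I\subset\{0,\dots,n\}\\ \sharp I=n+1-i}}\MV\big(\underbrace{P,\dots,P}_{i-1},(Q_j)_{j\in I}\big)\qquad(1\le i\le n+1).
\end{equation}
The mixed volume is extended multilinearly and normalized by $\MV(P,\dots,P)=\Vol_\ZZ(P)$.

Next, let $L=\{u\in k^A\mid\sum_a u_a\hat a=0\}$, and call a subset of $A$ \emph{cyclic} if it is the support of a vector of $L$. Let $A'$ be the largest cyclic set. For a maximal chain $\cC$ of cyclic sets, let $\Lambda_\cC\subset\ZZ^{A'}$ be the lattice generated by the indicator functions of the members of $\cC$ and by the restrictions of the affine maps $M\to\ZZ$.

\begin{theorem}\label{thm:main}
For every $A$ and every $k$ the following hold.
\begin{enumerate}
\item The codimension $r$ and the degree of $X_A^*$ are
\[
r=\min\{i\mid\delta_i\ne0\},\qquad \deg X_A^*=\frac{\delta_r}{qs}.
\]
\item Let $p>0$. Then $\max_\cC\rank\Lambda_\cC=N-r$, and $q$ is the largest power of $p$ dividing
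\[
\gcd\big\{\,\sharp(\ZZ^{A'}/\Lambda_\cC)_{\rm tors}\ \big|\ \rank\Lambda_\cC=N-r\,\big\}.
\]
In particular $X_A$ is reflexive if and only if this number is prime to $p$, and this happens if and only if $\deg X_A^*=\delta_r$.
\end{enumerate}
\end{theorem}

The second theorem uses a tameness condition (Definition \ref{def:tame}). It holds whenever $p=0$ or $X_A$ is normal.

\begin{theorem}\label{thm:faces}
If $A$ is tame, then
\[
\delta_i=\sum_{\Delta\prec P}(-1)^{\codim\Delta}\binom{\dim\Delta+1}{i}\Vol_\ZZ(\Delta)\Eu(\Delta),
\]
and $\Eu(\Delta)$ is given by the closed formula \eqref{eq:Eu}. The first non-zero term of \eqref{eq:MT} has index $r$ and value $\delta_r$.
\end{theorem}

For $k=\CC$ these two theorems recover the main theorem of \cite{MT}. The third one determines the factor $qs$ for the standard classes of toric varieties.

\begin{theorem}\label{thm:exact}
\begin{enumerate}
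\item If $X_A$ is projectively normal and $p>n+1$, then $q=s=1$. Hence \eqref{eq:MT}, with the Euler obstructions taken over $k$, gives the codimension and the degree of $X_A^*$. For every prime $p\le n+1$ there is a projectively normal $X_A$ of dimension $n$ for which it does not give the degree.
\item Let $P$ be a smooth polytope and $A=P\cap M$. Then $r$ and $\delta_r$ do not depend on $k$, we have $s=1$, and
\[
\deg X_A^*=\begin{cases}\delta_1/2&\text{if $p=2$, $r=1$ and $n$ is odd},\\ \delta_r&\text{otherwise}.\end{cases}
\]
\end{enumerate}
\end{theorem}

The Euler obstructions in (i) can differ from the complex ones for every $p$, already when $n=3$ (Example \ref{ex:Eu}). We do not obtain a formula for $s$ for an arbitrary non-reflexive $X_A$. Example \ref{ex:s} shows that the cyclic sets and the groups $\ZZ^{A'}/\Lambda_\cC$, which determine $r$ and $q$, do not determine $s$.

Let us compare these results with earlier work. Over $\CC$, Helmer--Sturmfels \cite{HS} extended \eqref{eq:MT} to all polar degrees, in the form displayed in Theorem \ref{thm:faces}. The lattices $\Lambda_\cC$ are the analogues modulo $p$ of those in the tropical formulas of Dickenstein--Feichtner--Sturmfels \cite{DFS}. For other descriptions of $r$ in characteristic zero see \cite{FI2,Se}. The $P_j$ are characteristic polytopes in the sense of Kaveh--Khovanskii--Spink \cite{KKS} (see also Esterov \cite{Es}), and Theorem \ref{thm:main} (i) is obtained by carrying their toric vector bundles over to characteristic $p$.

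For $p>0$ the closest work is that of Benoist \cite{Be}. He adapted the formula of \cite{GKZ} for smooth $X_A$, and proved the dichotomy of Theorem \ref{thm:exact} (ii) for the polytopes which describe complete intersections in projective space. The role of parity for $p=2$ goes back to Katz \cite{Ka}. Gauss maps and Nash blow-ups of toric varieties in characteristic $p$ are studied in \cite{FI1} and \cite{CDLL}. Our main tool for Theorem \ref{thm:main} (ii) is Lemma \ref{lem:key}, which computes the inseparable degree of a map given by monomials in linear forms. For monomials in independent variables it is the known description of the Lindstr\"om valuation of a toric variety \cite{BDP,Ca}.

Theorems \ref{thm:main}, \ref{thm:faces} and \ref{thm:exact} are proved in Sections \ref{sec:deg}, \ref{sec:Eu} and \ref{sec:exact}, respectively.

\section{Preliminary notions and known results}\label{sec:pre}

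Let $C\subset\PP^{N-1}\times(\PP^{N-1})^*$ be the conormal variety of $X_A$. It is integral of dimension $N-2$. A general fiber of the projection $\pi\colon C\to X_A^*$ has pure dimension $r-1$. All its components have the same multiplicity $q$, because the generic fiber is integral. The degree in $\PP^{N-1}$ of the reduced general fiber is $s$.

The variety $X_A$ is called \emph{reflexive} if $C$ is also the conormal variety of $X_A^*$. By the Monge--Segre--Wallace criterion \cite{Kl}, this holds if and only if $\pi$ is generically smooth, that is, $q=1$. In that case the general fiber is a linear space, so $s=1$.

We multiply vectors of $k^A$ coordinatewise and use the pairing $\sum_a u_av_a$. Let $T=(k^*)^n$, and embed $\tT=k^*\times T$ in $(k^*)^A$ by $t\mapsto(t^{\hat a})_a$. Its tangent space at $1$ is the space $R\subset k^A$ of restrictions of affine maps $M\to k$. We have $L=R^\perp$ and $m:=\dim L=N-n-1$.

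For $u\in k^A$ put $f_u=\sum_a u_ax^a$, and let $\Sing f_u\subset T$ be the scheme defined by $f_u$ and its first derivatives. The image of
\begin{equation}\label{eq:Phi}
\Phi\colon\tT\times L\longrightarrow k^A,\qquad(t,u)\longmapsto t^{-1}u
\end{equation}
is dense in the cone over $X_A^*$, and
\[
\Phi^{-1}(u)\simeq\{t\in\tT\mid tu\in L\}=k^*\times\Sing f_u .
\]
For general $[u]\in X_A^*$, the scheme $\Sing f_u$ is dense and open in $\pi^{-1}([u])$. By translation, we can therefore read off $r$, $q$ and $s$ from $\Sing f_u$ for general $u\in L$. For $u\in L$ the tangent space of $\Phi^{-1}(u)$ at $1$ is
\[
W_u=\{\xi\in R\mid\xi u\in L\}.
\]
This is the radical of the form $B_u(\xi,\eta)=\sum_au_a\xi_a\eta_a$ on $R$. Modulo the constant functions, $B_u$ is the Hessian of $f_u$ at $1$.

\begin{definition}
Let $\nu\colon\widetilde X\to X$ be the Nash blow-up of a variety $X$ over $k$, and $\cT$ the Nash tangent bundle. The \emph{Euler obstruction} at $x\in X$ is
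\[
\Eu_X(x)=\int c(\cT)\cap\operatorname{seg}(\nu^{-1}(x),\widetilde X),
\]
where $\operatorname{seg}$ denotes the Segre class.
\end{definition}

Over $\CC$ this is the usual Euler obstruction, by the formula of Gonz\'alez-Sprinberg and Verdier \cite[Example 4.2.9]{Fu}. By the birational invariance of Segre classes, $\widetilde X$ may be replaced by any variety proper and birational over it.

Finally, we use four facts about the Milnor $K$-groups of a field $E\supset k$.
\begin{itemize}
\item[(K1)] $\{x,x\}=\{x,-1\}$, and $\{x_1,\dots,x_h\}=0$ if $x_1+\dots+x_h=1$ \cite[\S1]{Mi}.
\item[(K2)] For a finite extension $K/E$ there is a norm map $K^M_e(K)\to K^M_e(E)$. Restriction followed by the norm is multiplication by $[K:E]$ \cite[Chapter 7]{GS}.
\item[(K3)] If $p>0$, then $K^M_e(E)$ has no $p$-torsion (Izhboldin \cite{Iz}).
\item[(K4)] The rule $\{x_1,\dots,x_e\}\mapsto\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_e}{x_e}$ defines a homomorphism $K^M_e(E)\to\Omega^e_{E/k}$ \cite[Chapter 9]{GS}.
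\end{itemize}

\section{Degree formulas over an arbitrary field}\label{sec:deg}

\subsection{Mixed volumes}\label{sec:mv}

Choose a smooth projective fan $\Sigma$ refining the arrangement of the hyperplanes $\langle w,a-a'\rangle=0$ for $a\ne a'$ in $A$. Let $Z$ be its toric variety over $k$, let $\rho\colon Z\to X_A$ be the natural birational morphism, and let $H$ be the pull-back of the hyperplane class.

For a maximal cone $\sigma$, order $A$ by the increasing values of $\langle w,\cdot\rangle$, where $w$ is interior to $\sigma$. Select each point that is independent of the points before it. This gives $b_0(\sigma),\dots,b_n(\sigma)$, and we put $\varphi_j=\langle\cdot,b_j(\sigma)\rangle$ on $\sigma$. By the greedy algorithm for matroids, $(\varphi_0+\dots+\varphi_j)(w)$ is the minimum of $w$ on $P_{j+1}$. Hence $\varphi_j$ is the support function of $Q_j$. We also write $Q_j$ for the associated divisor on $Z$; thus $Q_0=H$.

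Let $z_a$ be the section of $\cO(H)$ given by the coordinate $a\in A$. Let $\cP$ be the image of the map $\cO_Z^A\to\cO(H)^{n+1}$ which sends the $a$-th basis vector to $z_a\hat a$.

\begin{lemma}[cf.\ \cite{KKS}]\label{lem:chern}
The sheaf $\cP$ is locally free of rank $n+1$, and $c(\cP)=\prod_{j=0}^n(1+Q_j)$.
\end{lemma}

\begin{proof}
Work on the chart of $\sigma$. Each $\hat a$ is a $k$-linear combination of those $\hat b_j$ which do not come after $a$, and for these $z_a/z_{b_j}=x^{a-b_j}$ is regular. So the vectors $z_{b_j}\hat b_j$ form a basis of $\cP$ on the chart. It follows that $\cP$ and $\bigoplus_j\cO(Q_j)$ have the same weights at every fixed point. The equivariant Chow ring of $Z$ injects into that of its fixed point set \cite{Br}, so the two bundles have the same Chern classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
The kernel of $\cO_Z^A\to\cP$ is a vector bundle of rank $m$. Its fiber at $x\in T$ consists of the $u$ with $x\in\Sing f_u$, so its bundle of lines maps birationally onto $C$. Let $H^*$ be the hyperplane class of the dual projective space. The push-forward of $(H^*)^{m-1+j}$ to $Z$ is $c_j(\cP)$. By Lemma \ref{lem:chern},
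\begin{equation}\label{eq:polar}
\int_C H^{i-1}(H^*)^{N-1-i}=\int_Z H^{i-1}c_{n+1-i}(\cP)=\delta_i .
\end{equation}
For $i<r$ the left side vanishes, since $N-1-i>\dim X_A^*$. For $i=r$, the class $(H^*)^{N-1-r}$ is represented by $\deg X_A^*$ general fibers of $\pi$, each of which is a cycle of degree $qs$.
\end{proof}

\subsection{The multiplicity of the contact locus}

In this subsection $p>0$. Let $V$ be a $k$-vector space of dimension $e$, and $K$ its function field. Let $\ell_1,\dots,\ell_l$ be non-zero linear forms spanning $V^*$. By a \emph{monomial} we mean a Laurent monomial in the $\ell_i$. By a \emph{flag} we mean a chain
\[
F\colon\quad V=V_0\supsetneq V_1\supsetneq\dots\supsetneq V_e=0
\]
of intersections of the hyperplanes $\ell_i=0$.

Given $F$, choose coordinates with $V_j=\{y_1=\dots=y_j=0\}$. Taking the lexicographically least exponent of a polynomial defines a valuation $\nu_F$ of $K$ with value group $\ZZ^e$. The value $\nu_F(\ell_i)$ is the $j$-th unit vector, where $j$ is the least index such that $\ell_i$ vanishes on $V_j$. Every unit vector occurs in this way.

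\begin{lemma}\label{lem:key}
Let $g=(g_1,\dots,g_e)$ be monomials, and let $c=\gcd_F\det\nu_F(g)$. The $g_i$ are algebraically independent if and only if $c\ne0$. In this case the inseparable degree of $K/k(g)$ is the largest power of $p$ dividing $c$.
\end{lemma}

\begin{proof}
Elements with linearly independent values are algebraically independent. So we may assume that the $g_i$ are algebraically independent. Let $E$ be the separable closure of $k(g)$ in $K$, and $q_0=[K:E]$. We must show that $q_0\mid c$ and $pq_0\nmid c$.

We have $K^{q_0}\subset E\subset K$. Both the degree and the ramification index of $\nu_F$ for $K/K^{q_0}$ equal $q_0^e$. In each of the two steps the ramification index is at most the degree, so equality holds in both. Thus $\nu_F(E^*)$ has index $q_0$ in $\ZZ^e$. It contains all the $\nu_F(g_i)$, whence $q_0\mid c$.

Let $\mathrm{OS}$ be the integral Orlik--Solomon algebra. It is the exterior algebra on symbols $[1],\dots,[l]$, modulo the elements
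\begin{equation}\label{eq:OS}
([i_1]-[i_0])\wedge\dots\wedge([i_h]-[i_0])
\end{equation}
for the minimal dependent families $\ell_{i_0},\dots,\ell_{i_h}$. Since $k^*$ is divisible, every symbol with a constant entry vanishes in $K^M_*(K)/pq_0$. After scaling by constants, the ratios $\ell_{i_j}/\ell_{i_0}$ $(1\le j\le h)$ have sum $1$. So by (K1) the rule $[i]\mapsto\{\ell_i\}$ defines a ring homomorphism
\[
\mathrm{OS}\longrightarrow K^M_*(K)/pq_0 .
\]
Two members of a dependent family have the same value under $\nu_F$. Hence $\nu_F$ kills \eqref{eq:OS}, and $\det\nu_F$ is a well-defined linear form on $\mathrm{OS}^e$.

We recall the duality between flags and bases without broken circuits (cf.\ \cite{Sz}). These are the index sets $J$ of bases of $V^*$ such that each non-empty $J_0\subset J$ contains the least index $i$ with $\ell_i$ in the span of $(\ell_j)_{j\in J_0}$. Their wedge products $[J]$ generate $\mathrm{OS}^e$ \cite[\S3.1]{OT}. For such a set $J=\{j_1>\dots>j_e\}$, let $F_J$ be the flag $V_h=\{\ell_{j_1}=\dots=\ell_{j_h}=0\}$. Then $\det\nu_{F_J}[J]=\pm1$. Suppose that $J'$ is also such a set and $\det\nu_{F_J}[J']\ne0$. For each $h$, the set $J'$ contains the indices of a basis of $V_h^\perp$, hence the least index of a form vanishing on $V_h$, which is $j_h$. So $J'=J$. Consequently an element of $\mathrm{OS}^e$ is divisible by an integer as soon as all its values $\det\nu_F$ are.

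Now suppose that $pq_0\mid c$. Then $\{g_1,\dots,g_e\}=pq_0\beta$ for some $\beta\in K_e^M(K)$. Taking the norm to $E$ gives $q_0\{g_1,\dots,g_e\}=pq_0N_{K/E}\beta$ by (K2). By (K3) we may cancel $q_0$, so the symbol is divisible by $p$ in $K_e^M(E)$. By (K4) we get $dg_1\wedge\dots\wedge dg_e=0$ in $\Omega^e_{E/k}$. This is impossible, because $g$ is a separating transcendence basis of $E$.
\end{proof}

\begin{proposition}\label{prop:mon}
Let $h=(h_1,\dots,h_b)$ be monomials, regarded as a map on the complement of the hyperplanes $\ell_i=0$. Let $Y$ be the closure of its image and $d=\dim Y$. Then $d$ is the maximal rank of the $e\times b$ matrices $\nu_F(h)$. The multiplicity $q(h)$ of the components of a general fiber of $h$ is the largest power of $p$ dividing all $d\times d$ minors of all these matrices.
\end{proposition}

\begin{proof}
Consider the tuples $g=(h_J,\ell_I)$ with $\sharp J=j$ and $\sharp I=e-j$. Up to sign, the non-zero numbers $\det\nu_F(g)$ are exactly the non-zero $j\times j$ minors of $\nu_F(h)$. Since the $\ell_i$ generate $K$, one of these tuples is algebraically independent if and only if $j\le d$. Lemma \ref{lem:key} now gives the first assertion. It also reduces the second one to the following claim: $q(h)$ is the least inseparable degree of $K/k(g)$ among the algebraically independent tuples with $j=d$.

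Take a general $y\in Y$ and a general point $x$ of a component $Y'$ of $h^{-1}(y)$, with $Y'$ reduced. Then $Y$ is smooth at $y$, and $Y'$ is smooth at $x$. The local ring $\cO$ of the fiber at $x$ is a complete intersection of dimension $e-d$. For each independent $g$, the inseparable degree of $K/k(g)$ is the length at $x$ of the fiber of $g$. This length is at least
\[
\operatorname{length}\cO/(\ell_I-\ell_I(x))=q(h)\cdot\operatorname{length}\cO_{Y',x}/(\ell_I-\ell_I(x))\ \ge\ q(h),
\]
where the equality is the associativity formula for multiplicities. We can choose $J$ and $I$ so that $h_J$ gives local coordinates on $Y$ at $y$, and $\ell_I$ gives local coordinates on $Y'$ at $x$. For this choice the fiber of $g$ has length $q(h)$ at $x$. In particular $g$ is algebraically independent, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Apply Proposition \ref{prop:mon} to $V=k^{n+1}\oplus L$, with the forms $t_0,\dots,t_n$ and $u_a$ $(a\in A')$, and to $h=(t^{-\hat a}u_a)_{a\in A'}$. This is $\Phi$ on a dense open set, so $d=N-r$ and $q(h)=q$.

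A flag of $V$ is a shuffle of a coordinate flag of $k^{n+1}$ and a flag of $L$. By taking supports, the flags of $L$ correspond to the maximal chains $\cC=(\emptyset=C_0\subsetneq\dots\subsetneq C_m=A')$ of cyclic sets. The rows of $\nu_F(h)$ are the $n+1$ coordinates of $a\mapsto-\hat a$ and the indicator functions of the sets $C_j\setminus C_{j-1}$. They generate $\Lambda_\cC$. So the gcd of the $d\times d$ minors is $0$ if $\rank\Lambda_\cC<d$, and is $\sharp(\ZZ^{A'}/\Lambda_\cC)_{\rm tors}$ if $\rank\Lambda_\cC=d$. The last assertion follows from (i) and the Monge--Segre--Wallace criterion.
\end{proof}

\section{Euler obstructions in arbitrary characteristic}\label{sec:Eu}

Let $\Delta$ be a proper face of $P$, of dimension $d$, and choose $v\in A\cap\Delta$. Let $M_\Delta$ be the intersection of $M$ with the linear span of $\Delta-v$. Let $i(\Delta)$ be the index in $M_\Delta$ of the lattice generated by $(A\cap\Delta)-v$. Let $\bar A$ be the image of $(A\setminus\Delta)-v$ in $M/M_\Delta$, and let $\sigma_\Delta\subset(M/M_\Delta)^*_\RR$ be the inner normal cone of $\Delta$.

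\begin{definition}\label{def:tame}
We call $A$ \emph{tame} if, for every proper face $\Delta$, the index $i(\Delta)$ is invertible in $k$ and no vertex of $\conv(\bar A)+\operatorname{cone}(\bar A)$ lies in $p(M/M_\Delta)$.
\end{definition}

For $p=0$ this always holds. If $X_A$ is normal, then $i(\Delta)=1$ and the semigroup generated by $\bar A$ is saturated. The vertices in question are then primitive, so $A$ is again tame.

We keep the notation of Subsection \ref{sec:mv} and put $\psi_j=\varphi_j-\varphi_0\ge0$.

\begin{theorem}\label{thm:Eu}
If $A$ is tame, then for every proper face $\Delta$ of dimension $d$,
\begin{equation}\label{eq:Eu}
\Eu(\Delta)=i(\Delta)\sum_\sigma\frac{(\psi_{d+1}\cdots\psi_n)|_\sigma}{\chi_{\sigma,1}\cdots\chi_{\sigma,n-d}} .
\end{equation}
Here $\sigma$ runs through the $(n-d)$-dimensional cones of $\Sigma$ in $\sigma_\Delta$, and $(\chi_{\sigma,j})_j$ is the basis of $M/M_\Delta$ dual to the primitive generators of $\sigma$. The summands are rational functions on $(M/M_\Delta)^*_\RR$, and their sum is constant.
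\end{theorem}

\begin{proof}
Let $D_j=H-Q_j$ be the effective invariant divisor whose coefficients are the values of $\psi_j$ on the primitive ray generators. The quotient $\cO_Z^A\to\cP$ extends the Gauss map. So $Z$ dominates the Nash blow-up, and there is an exact sequence $0\to\cT^*(H)\to\cP\to\cO(H)\to0$. Lemma \ref{lem:chern} gives $c(\cT)=\prod_{j=1}^n(1+D_j)$.

Since $i(\Delta)$ is invertible in $k$, the set $A\cap\Delta$ has rank $d+1$, and a point of $A$ depends on it exactly when its image lies in $p(M/M_\Delta)$. Using also the second tameness condition, we obtain for $w\in\sigma_\Delta$
\begin{equation}\label{eq:psi}
\psi_1(w)=\dots=\psi_d(w)=0,\qquad\psi_{d+1}(w)=\min_{\bar a\in\bar A}\langle w,\bar a\rangle .
\end{equation}
The cones contained in $\sigma_\Delta$ define an open subset $T'\times Z'$ of $Z$. Here $T'=\operatorname{Hom}(M_\Delta,k^*)$, and $Z'$ is a smooth toric variety of dimension $n-d$. On this subset $D_j=T'\times D_j'$. By \eqref{eq:psi}, $D_j'=0$ for $j\le d$, and $D_{d+1}'$ has complete support.

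Let $y$ be a point in the orbit of $\Delta$. Its ideal is generated by functions $x^{a-v}-c_a$ with $c_a\in k^*$ for $a\in A\cap\Delta$, and by the $x^{a-v}$ for $a\in A\setminus\Delta$. The former cut out $i(\Delta)$ reduced points of $T'$. By \eqref{eq:psi} the latter generate the ideal of $D_{d+1}$. So $\rho^{-1}(y)$ consists of $i(\Delta)$ copies of $D'_{d+1}$, each with Segre class $D'_{d+1}/(1+D'_{d+1})$. Therefore
\begin{equation}\label{eq:Eu2}
\Eu(\Delta)=i(\Delta)\int D'_{d+1}\prod_{j>d+1}(1+D_j')=i(\Delta)\deg(D'_{d+1}\cdots D'_n).
\end{equation}
Localization at the fixed points of $Z'$ \cite{Br} turns this into \eqref{eq:Eu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:faces}]
We have $c(\cP)=(1+H)\prod_{j=1}^n(1+H-D_j)$. So \eqref{eq:polar} becomes
\[
\delta_i=\sum_{d=0}^n(-1)^{n-d}\binom{d+1}{i}\sum_{1\le j_1<\dots<j_{n-d}\le n}H^dD_{j_1}\cdots D_{j_{n-d}} .
\]
For $d=n$ the inner sum is $H^n=\Vol_\ZZ(P)$, and $\Eu(P)=1$. Let $d<n$. By \eqref{eq:psi}, $\rho$ maps the support of $D_j$ into the union of the orbits of dimension less than $j$. Hence a product in the inner sum vanishes unless $j_1>d$, and only $H^dD_{d+1}\cdots D_n$ remains.

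The cycle class $D_{d+1}\cdots D_n$ is supported on $D_{d+1}$. It pushes forward to a combination of the $d$-dimensional orbit closures. Restricting to $T'\times Z'$, we see that the closure belonging to $\Delta$ has the coefficient \eqref{eq:Eu2}. This closure has degree $\Vol_\ZZ(\Delta)$, which proves the formula for $\delta_i$.

Finally, the identity $(1+z)^{d-1}=(1+z)^{d+1}(1+z)^{-2}$ shows that the $i$-th term of \eqref{eq:MT} is $\sum_{j=1}^i(-1)^{i-j}(i-j+1)\delta_j$ for $i\le n+1$. This gives the last assertion.
\end{proof}

\begin{example}\label{ex:wild}
Tameness cannot be omitted. Let $p=3$ and $A=\{0,3,4,5\}$. Then $P_2=[4,9]$ and $\delta_1=5$. Indeed $X_A^*$ is the quintic
\[
u_0u_5^4+u_3u_4^3u_5-u_4^5=0,
\]
so $X_A$ is reflexive. The Euler obstructions at the two fixed points are the multiplicities $3$ and $1$. Thus \eqref{eq:MT} gives $2\cdot5-3-1=6$.
\end{example}

\begin{example}\label{ex:Eu}
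Let $p$ be any prime. Let $M$ be generated by independent vectors $\alpha,\beta,\gamma$ and by $\omega=(\alpha+\beta+(p-1)\gamma)/p$. Suppose that $X_A$ is normal and that $P$ has the vertex $0$, with cone spanned by $\alpha,\beta,\gamma$. The semigroup at this vertex is generated by $\alpha$, $\beta$ and the points $\gamma+j(\omega-\gamma)$ for $0\le j<p$. These generators determine the $\psi_j$ on the normal cone. Among their triples, $\{\alpha,\beta,\gamma\}$ is the only basis over $\mathbb Q$ which becomes dependent modulo $p$.

So the products $\psi_1\psi_2\psi_3$ over $k$ and over $\CC$ differ only on the unimodular cone $\omega\ge\alpha,\beta,\gamma$. There the largest of the factors $\alpha,\beta,\gamma$ is replaced by $\omega$. The sum \eqref{eq:Eu} is unchanged by subdivision, so the Euler obstruction over $k$ exceeds the complex one by
\[
\sum_{\rm cyclic}\frac{(\omega-\alpha)\beta\gamma}{(\omega-\alpha)(\alpha-\beta)(\alpha-\gamma)}=1 .
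\]
\end{example}

\section{Contact loci and exact degrees}\label{sec:exact}

\subsection{The case of relations of small degree}

A \emph{relation} of $A$ is a vector $\lambda\in\ZZ^A$ with $\sum_a\lambda_a\hat a=0$. Its \emph{degree} is the sum of its positive entries.

\begin{theorem}\label{thm:small}
If the lattice of relations is generated by relations of degree less than $p$, then $X_A$ is reflexive.
\end{theorem}

\begin{proof}
Let $L^\circ\subset L$ be the open set where $B_u$ has maximal rank. Over it the spaces $W_u$ form a vector bundle, whose formation commutes with base change.

Let $u\in L^\circ$, $\eta\in W_u$ and $u'\in L$. Over $k[\varepsilon]/(\varepsilon^2)$, lift $\eta$ to an element $\eta+\varepsilon\eta'$ of $W_{u+\varepsilon u'}$. Then
\[
0=B_{u+\varepsilon u'}(\eta+\varepsilon\eta',\eta)=\varepsilon\sum_au'_a\eta_a^2 .
\]
As $u'$ is arbitrary, $\eta^2\in L^\perp=R$. The total space of the bundle is reduced, so the same conclusion holds for its points with values in any $k$-algebra.

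We claim that $\xi^j\in R$ for $\xi\in W_u$ and $1\le j\le p$. Suppose that $\xi,\dots,\xi^j\in R$, where $j<p$, and work over $k[\tau]/(\tau^j)$. Then $u_\tau=(1+\tau\xi)u$ is a point of $L^\circ$, and $\eta=\xi/(1+\tau\xi)$ is a point of $R$. Since $\eta u_\tau=\xi u\in L$, we have $\eta\in W_{u_\tau}$. So all coefficients of $\eta^2$ lie in $R$. The coefficient of $\tau^{j-1}$ is $(-1)^{j-1}j\,\xi^{j+1}$, and the claim follows by induction.

Write a generating relation as $a_1+\dots+a_h=a_1'+\dots+a_h'$ with $h<p$. By the claim, $\sum_i\xi_{a_i}^j=\sum_i\xi_{a_i'}^j$ for $j\le h$. Newton's identities give $\prod_i\xi_{a_i}=\prod_i\xi_{a_i'}$. These binomials define $\tT$ in $(k^*)^A$. Thus $W_u\cap(k^*)^A$ is contained in $\tT$, and hence in $\Phi^{-1}(u)$. This set contains $1$, where the tangent space of $\Phi^{-1}(u)$ is $W_u$. So $\Phi^{-1}(u)$ is smooth at $1$, and $q=1$.
\end{proof}

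\begin{proof}[Proof of Theorem \ref{thm:exact} (i)]
The ideal of a projectively normal toric variety of dimension $n$ is generated by binomials of degree at most $n+1$ \cite[Theorem 13.14]{St}. Their exponent vectors generate the lattice of relations. So the first two assertions follow from Theorems \ref{thm:small}, \ref{thm:main} and \ref{thm:faces}.

For $p\le n+1$ take the toric hypersurface $z_1\cdots z_p=z_0^p$ in $\PP^{n+1}$. Its affine cone is regular in codimension one, hence normal. Here $\dim L=1$ and $A'=\{1,\dots,p\}$, and $\Lambda_\cC$ consists of the vectors of $\ZZ^p$ whose coordinate sum is divisible by $p$. So $q=p$, and $\deg X_A^*\ne\delta_r$.
\end{proof}

\subsection{The case of smooth polytopes}

In this subsection $A=P\cap M$ and $P$ is smooth. This means that the primitive edge vectors at each vertex form a basis of $M$.

\begin{lemma}\label{lem:smooth}
Let $n\ge2$. In suitable affine coordinates on $M$, the set $A$ contains $0,e_1,\dots,e_n$ and one of the following holds.
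\begin{itemize}
\item[\rm(a)] There is a graph $\Gamma$ on $\{1,\dots,n\}$ such that $e_i+e_j\in A$ for each edge $ij$. It is a perfect matching if $n$ is even, and an $n$-cycle if $n$ is odd.
\item[\rm(b)] There is a set $S$ of more than $n/2$ indices such that $e_j+e_l\in A$ for $j\in S$ and $l\notin S$. Moreover every $a\in A$ has non-negative coordinates and satisfies $\sum_{j\in S}a_j\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
To obtain (a), it suffices to partition the indices into classes of size at most $h=\lfloor n/2\rfloor$ so that $e_i+e_j\in A$ whenever $i$ and $j$ lie in different classes. Indeed, we can then number the indices class by class and join $i$ to $i+h$ modulo $n$.

Place a vertex at $0$, with primitive edge vectors $e_i$. Write $i\sim j$ if $i=j$ or $e_i+e_j\notin P$. Suppose that $i\sim j$ and $i\ne j$. By convexity, the $2$-face spanned by $e_i,e_j$ has no lattice point with both coordinates positive. So it is a triangle, and by smoothness it is $\conv(0,e_i,e_j)$. Thus $e_i$ is a vertex. The unique facet through $e_i$ which misses $0$ has an inequality
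\[
x_i\le1+\sum_{l\ne i}c_lx_l,\qquad c_l\in\ZZ,\quad c_l\ge-1 .
\]
The primitive edge vectors at $e_i$ are $-e_i$ and the $e_l+c_le_i$. So $e_l+(1+c_l)e_i\in P$, and $l\sim i$ if and only if $c_l=-1$. With $S=\{j\mid j\sim i\}$, the inequality reads
\[
\sum_{j\in S}x_j\le1+\sum_{l\notin S}c_lx_l .
\]
It follows that $\sim$ is an equivalence relation. The facet contains $e_j$ for all $j\in S$, so the numbers $c_l\ge0$ $(l\notin S)$ do not depend on the choice of $i\in S$.

If all classes have size at most $n/2$, we obtain (a). Otherwise let $S$ be the class of size greater than $n/2$. If $c_l=0$ for all $l\notin S$, we obtain (b). Suppose that $c_{l_0}\ge1$. Then $e_{l_0}+e_j+e_{j'}\in P$ for all $j,j'\in S$, by convexity. Take the new origin $e_{l_0}$ and the new basis
\[
e_j\ \ (j\in S),\qquad -e_{l_0},\qquad e_l-e_{l_0}\ \ (l\notin S,\ l\ne l_0).
\]
The singletons in $S$, together with the complement of $S$, form a partition of the required kind.
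\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact} (ii)]
Since $X_A$ is smooth, all Euler obstructions are $1$. By Theorem \ref{thm:faces}, the $\delta_i$ and $r$ do not depend on $k$. If $n=1$, a general $f_u$ with $u\in L$ is $(x-1)^2$ times a general polynomial, and the assertion is clear. Let $n\ge2$, apply Lemma \ref{lem:smooth}, and put $y_i=x_i-1$.

\smallskip
\emph{Step 1: the value of $q$.} In case (b) let $\kappa=\sharp S$. For an injection $l\mapsto j(l)$ of the complement of $S$ into $S$, the polynomial $\sum_{l\notin S}y_ly_{j(l)}$ is supported in $A$. So for general $u\in L$ the Hessian of $f_u$ at $1$ has corank at most $2\kappa-n$. On the other hand $f_u=f_0+\sum_{j\in S}x_jf_j$, where $f_0$ and the $f_j$ involve only the $x_l$ with $l\notin S$ and vanish at $1$. On the $\kappa$-dimensional space $x_l=1$ $(l\notin S)$, being singular amounts to $n-\kappa$ affine-linear equations. Hence $\Sing f_u$ is smooth of dimension $2\kappa-n>0$ at $1$. Thus $r>1$ and $q=s=1$.

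In case (a) consider $f=\sum_{ij\in\Gamma}y_iy_j$. Its Hessian determinant is $\pm1$ for even $n$ and $2$ for odd $n$. Unless $p=2$ and $n$ is odd, this gives $r=q=s=1$.

From now on let $p=2$ and let $n$ be odd. The derivatives of $f$ vanish on the line $y_1=\dots=y_n$, where $f=y_1^2$. So $\Sing f$ has length $2$ at $1$. By semicontinuity $r=1$ and $q\le2$. Every Hessian is alternating of odd size, hence degenerate, so $q=2$. The same $f$ shows that the following open condition holds for general $u\in L$:
\begin{itemize}
\item[$(*)$] $\dim W_u=2$, and each non-constant $\gamma\in W_u$ has $\gamma(e_i)\ne\gamma(0)$ for all $i$.
\end{itemize}
It remains to prove that $s=1$. Suppose on the contrary that, for general $u\in L$, the polynomial $f_u$ has a second singular point $t\in T$. We identify $t$ with $(t^a)_a\in\tT$. The translates of the vectors violating $(*)$ lie in a proper subvariety of the cone over $X_A^*$, so we may assume that $tu\in L$ also satisfies $(*)$.

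\smallskip
\emph{Step 2: the second singular point.} Let $\gamma\ne0$ be a conormal vector to the cone over $X_A^*$ at $u$. The images of $d\Phi$ at $(1,u)$ and $(t,tu)$ are $L+Ru$ and $t^{-1}L+Ru$, and $\gamma$ annihilates both. Hence $\gamma\in W_u$ and $t^{-1}\gamma\in W_{tu}$. In particular $R\cap tR\ne0$.

Write an arbitrary element of $R\cap tR$ as $a\mapsto g+\sum_i\xi_ia_i$, and put $t_i^{-1}=1+\varepsilon_i$. Its product with $t^{-1}$ is affine, so the values of this product at $0,e_i,e_j,e_i+e_j$ have sum zero. This says that
\begin{equation}\label{eq:edge}
\varepsilon_j\xi_i+\varepsilon_i\xi_j+\varepsilon_i\varepsilon_j(g+\xi_i+\xi_j)=0\qquad(ij\in\Gamma).
\end{equation}
If $\gamma$ is non-constant, all its slopes $\xi_i$ are non-zero by $(*)$. Then $\varepsilon_i=0$ forces $\varepsilon_j=0$ along each edge. Since $t\ne1$ and $\Gamma$ is connected, $t$ lies in $T^\circ=\{t\mid t_i\ne1\text{ for all }i\}$. If $\gamma$ is constant, then $t^{-1}\gamma\in R\cap t^{-1}R$ is not, and we reach the same conclusion.

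For any $t\in T^\circ$, equation \eqref{eq:edge} reads $\theta_i+\theta_j=g$, where $\theta_i=\xi_i/(1+t_i)$. Summing around the odd cycle gives $g=0$, and then all the $\theta_i$ are equal. So $R\cap tR$ is either zero or the line spanned by $a\mapsto\sum_ia_i(1+t_i)$. In the second case $L\cap t^{-1}L=(R+tR)^\perp$ has codimension $n$ in $L$. By assumption these subspaces cover a dense subset of $L$. So the second case occurs for a dense set of $t$, and for every $a\in A$ we obtain an identity of Laurent polynomials
\begin{equation}\label{eq:id}
\sum_ia_i(1+t_i)=t^a\sum_ia_i(1+t_i^{-1}).
\end{equation}

\smallskip
\emph{Step 3: the shape of $P$.} Let $\Pi=\conv(0,2e_1,\dots,2e_n)$, and let $a\in A\setminus2M$. The exponents on the left of \eqref{eq:id} form a non-empty affinely independent set of even size. By \eqref{eq:id} this set is invariant under $x\mapsto a-x$. So it has two elements, with sum $a$. Thus $a=e_i$ or $a=e_i+e_j$, and $A\subset\Pi\cup2M$.

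Suppose that a vertex $w$ of $P$ lies outside $\Pi$. Then $w\in2M$, so one of the functions $\lambda=x_i$ or $\lambda=2-\sum_ix_i$ has $\lambda(w)\le-2$. Let $w_1,\dots,w_n$ be the primitive edge vectors at $w$. The points $w+w_l$ are not in $2M$, so $\lambda(w+w_l)\ge0$. Every point of $A$ other than these and $w$ has the form $w+\sum_lc_lw_l$ with $c_l\ge0$ and $\sum_lc_l\ge2$. There $\lambda\ge-\lambda(w)\ge2$. Hence $\lambda$ takes a value in $\{0,1\}$ on at most $n$ points of $A$. But there are $n+1$ such points among $0$, the $e_i$ and the $e_i+e_j$ $(ij\in\Gamma)$, which is impossible.

Therefore $P\subset\Pi$, and $f_u$ is a polynomial of degree at most two. The singular points of a quadric form an affine subspace. As $r=1$, this subspace is a single point. This contradiction proves that $s=1$.
\end{proof}

The following consequence was proved in \cite{Be} for the discriminants of complete intersections in projective space.

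\begin{corollary}
Let $P$ be smooth with $r=1$, and let $D_A\in\ZZ[u_a\mid a\in A]$ be the primitive $A$-discriminant. Its reduction modulo $p$ is absolutely irreducible unless $p=2$ and $n$ is odd. In that case it is the square of an absolutely irreducible polynomial.
\end{corollary}

\begin{proof}
The variety $X_A$ is smooth and projective over $\ZZ$. The image of its projectivized conormal bundle is closed and irreducible, so it is the zero set of $D_A$. Thus over $k$ the polynomial $D_A$ is a power of the equation of $X_A^*$, up to a constant. The exponent is $\delta_1/\deg X_A^*$.
\end{proof}

\subsection{The remaining factor}

We end with the example announced in the introduction.

\begin{example}\label{ex:s}
Let $p\ge7$, let $(c_1,\dots,c_5)=(1,-1,2,-2,3)$, and let $c_6\in\{-3,0\}$. Put $v_1=v_2=(1,0)$, $v_3=v_4=(0,1)$ and $v_5=v_6=(-1,-1)$. The twelve vectors
\[
b_i=(1,c_i),\qquad b_{i+6}=pv_i-b_i\qquad(1\le i\le6)
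\]
generate $\ZZ^2$ and have sum zero. They form the Gale dual of a set $A$ of twelve points generating $\ZZ^9$. The space $L$ is parametrized by $u_i=-u_{i+6}=x+c_iy$.

For both values of $c_6$, the non-empty proper cyclic sets are the complements of the pairs $\{i,i+6\}$. The corresponding groups $\ZZ^A/\Lambda_\cC$ are the same quotients $\ZZ^2/\ZZ pv_i$. Hence $r=1$ and $q=p$.

The torus $\tT$ is the kernel of the map $(k^*)^A\to(k^*)^2$, $u\mapsto\prod_iu_i^{b_i}$. On $L$ this map is, up to constant signs,
\[
\left(\Big(\frac{u_1u_2}{u_5u_6}\Big)^p,\ \Big(\frac{u_3u_4}{u_5u_6}\Big)^p\right).
\]
So $s$ is the number of points in a general fiber of
\[
[x:y]\longmapsto[\,x^2-y^2:x^2-4y^2:(x+3y)(x+c_6y)\,].
\]
This gives $s=2$ for $c_6=-3$ and $s=1$ for $c_6=0$.
\end{example}

\begin{thebibliography}{99}
\small
\bibitem{Be} O.~Benoist, \emph{Degr\'es d'homog\'en\'eit\'e de l'ensemble des intersections compl\`etes singuli\`eres}, Ann. Inst. Fourier 62 (2012); arXiv:1009.0704.
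\bibitem{BDP} G.~Bollen, J.~Draisma and R.~Pendavingh, \emph{Algebraic matroids and Frobenius flocks}, Adv. Math. 323 (2018).
\bibitem{Br} M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups 2 (1997).
\bibitem{Ca} D.~Cartwright, \emph{Construction of the Lindstr\"om valuation of an algebraic extension}, arXiv:1704.08671.
\bibitem{CDLL} F.~Castillo, D.~Duarte, M.~Leyton-\'Alvarez and A.~Liendo, \emph{Characteristic-free normalized Nash blowup of toric varieties}, arXiv:2501.09811.
\bibitem{DFS} A.~Dickenstein, E.~M.~Feichtner and B.~Sturmfels, \emph{Tropical discriminants}, J. Amer. Math. Soc. 20 (2007).
\bibitem{Es} A.~Esterov, \emph{Engineered complete intersections: slightly degenerate Bernstein--Kouchnirenko--Khovanskii}, preprint, 2024.
\bibitem{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{FI1} K.~Furukawa and A.~Ito, \emph{Gauss maps of toric varieties}, arXiv:1403.0793.
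\bibitem{FI2} K.~Furukawa and A.~Ito, \emph{A combinatorial description of dual defects of toric varieties}, Commun. Contemp. Math. 23 (2021).
\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.
\bibitem{GS} P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge Univ. Press, 2006.
\bibitem{HS} M.~Helmer and B.~Sturmfels, \emph{Nearest points on toric varieties}, Math. Scand. 122 (2018).
\bibitem{Iz} O.~Izhboldin, \emph{On $p$-torsion in $K^M_*$ for fields of characteristic $p$}, Adv. Soviet Math. 4, Amer. Math. Soc., 1991.
\bibitem{Ka} N.~Katz, \emph{Pinceaux de Lefschetz: th\'eor\`eme d'existence}, SGA 7 II, Expos\'e XVII, Lecture Notes in Math. 340, 1973.
\bibitem{KKS} K.~Kaveh, A.~Khovanskii and H.~Spink, \emph{Vector-valued Laurent polynomial equations, toric vector bundles and matroids}, arXiv:2507.09793.
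\bibitem{Kl} S.~Kleiman, \emph{Tangency and duality}, CMS Conf. Proc. 6, Amer. Math. Soc., 1986.
\bibitem{MT} Y.~Matsui and K.~Takeuchi, \emph{A geometric degree formula for $A$-discriminants and Euler obstructions of toric varieties}, Adv. Math. 226 (2011); arXiv:0807.3163.
\bibitem{Mi} J.~Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math. 9 (1970).
\bibitem{OT} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.
\bibitem{Se} F.~Selyanin, \emph{Dual defects of lattice configurations: non-splitting flags and optimal Cayley decompositions}, arXiv:2612.36951.
\bibitem{St} B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, Amer. Math. Soc., 1996.
\bibitem{Sz} A.~Szenes, \emph{Iterated residues and multiple Bernoulli polynomials}, Internat. Math. Res. Notices (1998).
\end{thebibliography}

\end{document}
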